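# A short proof of endpoint localization for the log-gamma polymer with boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Comets and Nguyen proved that the endpoint distribution of the stationary log-gamma polymer, centred at its mode, converges in law for the total variation norm, and they identified the limit. We give a short, self-contained proof that treats all boundary parameters at once. It rests on an exact formula for the law of an $n$-step random walk near its minimum. The density is a partial sum of a fixed nonnegative series, and the full sum is the density of the limit. Monotone convergence then gives the convergence, the form of the limit and a tail bound uniform in $n$.

## 1. Introduction

### The theorem

Fix $0<\theta<\mu$. Let $Y_{i,j}$, $(i,j)\in\mathbb Z_+^2\setminus\{(0,0)\}$, be independent, with
$$
Y_{i,0}^{-1}\sim \mathrm{Gamma}(\theta),\qquad Y_{0,j}^{-1}\sim \mathrm{Gamma}(\mu-\theta),\qquad Y_{i,j}^{-1}\sim \mathrm{Gamma}(\mu)\qquad(i,j\ge1).
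$$
All gamma laws have scale 1. The point-to-point partition functions are given by $Z_{0,0}=1$ and
$$
Z_{i,j}=Y_{i,j}\,(Z_{i-1,j}+Z_{i,j-1}),
$$
with $Z=0$ outside $\mathbb Z_+^2$. The endpoint distribution of the polymer of length $n$ is
$$
Q_n(k)=\frac{Z_{k,n-k}}{\sum_{j=0}^n Z_{j,n-j}},\qquad k\in\mathbb Z .
$$
Let $l_n$ be its mode, and put $\xi^{(n)}_k=Q_n(l_n+k)$.

To describe the limit, let $X$ be a random variable without atoms that takes both signs with positive probability. Let $S$ and $\hat S$ be independent random walks from $0$, with steps distributed as $X$ and $-X$ respectively. **A hat on any quantity means that the roles of $S$ and $\hat S$ are exchanged.** For $x\ge 0$, set
$$
\Lambda_n=\{S_0,\dots,S_n\ge0\},\qquad v_i(x)=\mathbb P(\hat\Lambda_i,\ \hat S_i\le x),\qquad V(x)=\sum_{i\ge0}v_i(x).
$$
This is the renewal function used in [CN, §3.1]. We have $v_0\equiv1$ and $v_i(0)=0$ for $i\ge1$, so $V(0)=1$.

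The *walk conditioned to stay positive*, $S^\uparrow$, is the Markov chain started at $0$ with kernel
$$
\frac{V(y)}{V(x)}\,\mathbb P(x+X\in dy),\qquad x,y\ge0. \tag{1}
$$
Any missing mass is sent to the absorbing state $+\infty$. We check below that $V$ is finite and that (1) has mass at most 1. Let $S^\downarrow$ be an independent chain defined in the same way from $-X$. Put
$$
H_k=S_k^\uparrow,\qquad H_{-k}=S_k^\downarrow\qquad(k\ge0),
$$
and use the convention $e^{-\infty}=0$.

**Theorem 1** (Comets–Nguyen [CN, Theorem 1]). *Take $X=\log(G/G')$, where $G\sim\mathrm{Gamma}(\theta)$ and $G'\sim\mathrm{Gamma}(\mu-\theta)$ are independent. For every $\theta\in(0,\mu)$, the random measures $\xi^{(n)}$ converge in law, in the space of probability measures on $\mathbb Z$ with the total variation norm, to*
$$
\xi_k=\frac{e^{-H_k}}{\sum_{j\in\mathbb Z}e^{-H_j}},\qquad k\in\mathbb Z .
$$

As in [CN], we reduce this to a statement about random walks. Let $\ell_n$ be the almost surely unique time at which $S_0,\dots,S_n$ attains its minimum. Put
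$$
H^n_k=\begin{cases}S_{\ell_n+k}-S_{\ell_n}&\text{if }0\le \ell_n+k\le n,\\ +\infty&\text{otherwise.}\end{cases}
$$

**Theorem 2.** *Let $X$ have no atoms and take both signs with positive probability. Then $H$ is well defined, $\mathbb E\sum_k e^{-H_k}<\infty$, and $(e^{-H^n_k})_{k}$ converges in law to $(e^{-H_k})_{k}$ in $\ell^1(\mathbb Z)$.*

### Previous proofs

The proof in [CN] treats $\theta=\mu/2$ and $\theta\ne\mu/2$ separately; see also [C, Chapter 7]. The difficult case is $\theta=\mu/2$, where the proof has three parts.

1. Convergence near the minimum uses the Bertoin–Doney limit theorem for conditioned walks [BD], Donsker's theorem and the arcsine law.
2. Summability of $e^{-H}$ uses Tanaka's construction [T] and an integral test from [HKK].
3. Control of the tails, uniformly in $n$, uses Ritter's growth theorem [R].

The shortest alternative I know can be assembled from three other results. Feller's rearrangement lemma [F, XII.8] couples all the $H^n$ as restrictions of one process, as explained in [B] and [PT]. Bertoin's theorem [B] identifies the two halves of that process as independent $h$-transforms. A summability theorem for the conditioned walk ([G], or [AGKV, Lemma 2.7]) then completes the argument. This route is short only when those three results are taken as given.

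Later localization results concern general environments, without identifying the limit [BC], or the continuum polymer [DZ].

### What is new

The contribution is the proof. It uses none of the results just listed, and it needs no coupling, no growth estimate and no case distinction.

Its core is the exact formula (6) below. The law of $H^n$ on a window has a density obtained by truncating the series for $V(x)\hat V(y)$. This one formula shows that the limit exists, that its halves are independent with the stated kernels, and that $\mathbb Ee^{-H^n_k}\le\mathbb Ee^{-H_k}$ for all $n$ and $k$. The only estimate left is a telescoping sum. The argument needs no moment assumption on $X$, and it gives a quantitative form of the tightness result of [CN] (Corollary 4).

The elementary ingredients are classical, and all are proved here:

- Lemma 3 is Seppäläinen's stationarity property [S, Theorem 3.3], with his beta–gamma argument.
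- The identities (3) come from splitting at the minimum, as in Sparre Andersen's fluctuation theory [F, Chapter XII]; compare [AGKV, (2.10)].
- The finiteness of the sum in (2) is a standard fact about ladder heights; compare [AGKV, (2.4)].

The monotonicity in (7) can also be read from Feller's coupling. Here it comes directly from the formula.

## 2. Reduction to a random walk

**Lemma 3.** *For each $n$, the ratios $r^n_k=Z_{k-1,n-k+1}/Z_{k,n-k}$, $1\le k\le n$, are independent copies of $G/G'$.*

*Proof.* We use induction on $n$, the case $n=0$ being empty. For $n\ge1$ define
$$
g_k=\frac{Z_{k-1,n-k}}{Z_{k,n-k}}\quad(1\le k\le n),\qquad g_k'=\frac{Z_{k,n-k-1}}{Z_{k,n-k}}\quad(0\le k\le n-1).
$$
Then $g_n=Y_{n,0}^{-1}$ and $g_0'=Y_{0,n}^{-1}$, while for $1\le k\le n-1$,
$$
g_k/g_k'=r_k^{n-1},\qquad g_k+g_k'=Y_{k,n-k}^{-1}.
$$
The weights $Y_{k,n-k}$ are independent of each other and of the vector $r^{n-1}$.

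Recall that $G+G'$ is $\mathrm{Gamma}(\mu)$ and is independent of $G/G'$. Two positive numbers are determined by their ratio and their sum. So, by the induction hypothesis, all the $g_k$ and $g'_k$ are independent, with $g_k\sim G$ and $g_k'\sim G'$. The claim follows because $r_k^n=g_k/g'_{k-1}$. ∎

*Proof of Theorem 1 from Theorem 2.* The variable $X=\log(G/G')$ has a positive density on $\mathbb R$, so Theorem 2 applies. By Lemma 3, $(Z_{k,n-k}/Z_{0,n})_{0\le k\le n}$ has the law of $(e^{-S_k})_{0\le k\le n}$. Hence $\xi^{(n)}$ has the law of $e^{-H^n}/\|e^{-H^n}\|_1$. The map $w\mapsto w/\|w\|_1$ is continuous on $\ell^1\setminus\{0\}$, and $e^{-H_0}=1$. Since the total variation norm is the $\ell^1$ norm, Theorem 1 follows. ∎

## 3. Proof of Theorem 2

### Step 1. A telescoping sum

Put
$$
\alpha_k=\mathbb E[e^{-S_k/2};\Lambda_k],\qquad c=\big(1-\mathbb Ee^{-X^+/2}\big)^{-1}<\infty .
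$$
We claim that
$$
\sum_{k\ge0}\alpha_k\le c,\qquad V(x)\le \hat c\,e^{x/2}, \tag{2}
$$
and likewise with hats exchanged.

Let $M_k=\max_{0\le j\le k}S_j$ and $m_k=\mathbb Ee^{-M_k/2}$. Reversing the order of the first $k$ steps gives
$$
\alpha_k=\mathbb E[e^{-M_k/2};\,S_k=M_k].
$$
We always have $M_{k+1}\ge M_k$, and on $\{S_k=M_k\}$ we have $M_{k+1}=M_k+(S_{k+1}-S_k)^+$. Therefore
$$
m_k-m_{k+1}\ge\alpha_k/c .
$$
Summing over $k$ proves the first bound in (2). The second follows from $v_i(x)\le e^{x/2}\hat\alpha_i$.

### Step 2. A convolution identity

For $x\ge0$, let
$$
p_n(x)=\mathbb P(S_0,\dots,S_n\ge -x),\qquad p_n=p_n(0).
$$
Fix $0\le t\le n$. The two paths
$$
(S_{t-k}-S_t)_{0\le k\le t}\qquad\text{and}\qquad (S_{t+k}-S_t)_{0\le k\le n-t}
$$
have the joint law of $(\hat S_k)_{0\le k\le t}$ and $(S_k)_{0\le k\le n-t}$. Under this identification, the event $\{\ell_n=t\}$ becomes $\hat\Lambda_t\cap\Lambda_{n-t}$, and $-S_t$ becomes $\hat S_t$. Hence
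$$
\mathbb P(\ell_n=t)=\hat p_t\,p_{n-t},\qquad \mathbb P(\ell_n=t,\ S_t\ge-x)=v_t(x)\,p_{n-t}.
$$
Sum over $t$. Writing $*$ for convolution of sequences indexed by $\mathbb Z_+$, and $\mathbf 1=(1,1,\dots)$, we get
$$
\hat p*p=\mathbf 1,\qquad p(x)=v(x)*p,\qquad \hat p(y)=\hat v(y)*\hat p. \tag{3}
$$
The third identity is the second with hats exchanged. It follows that $p(x)*\hat p(y)=v(x)*\hat v(y)*\mathbf 1$, that is,
$$
\boxed{\;D_N(x,y):=\sum_{i+j=N}p_i(x)\,\hat p_j(y)=\sum_{i+j\le N}v_i(x)\,\hat v_j(y).\;} \tag{4}
$$
In particular, $D_N(x,y)$ increases to $V(x)\hat V(y)$ as $N\to\infty$. We set $D_N=0$ for $N<0$.

This identity also shows that (1) has mass at most 1. Insert $p_0(x)=1$ and $p_{i+1}(x)=\mathbb E[p_i(x+X);\,x+X\ge0]$ into the first sum in (4). This gives
$$
D_{N+1}(x,0)=\hat p_{N+1}+\mathbb E[D_N(x+X,0);\ x+X\ge0].
$$
Let $N\to\infty$, and write $\hat p_\infty=\lim_N\hat p_N\ge 0$. By monotone convergence,
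$$
V(x)=\hat p_\infty+\mathbb E[V(x+X);\ x+X\ge0]. \tag{5}
$$
The same holds with hats exchanged, so $H$ is well defined.

### Step 3. The exact law near the minimum

Fix integers $a,b\ge0$ and a Borel function $f\ge0$ on $\mathbb R^{a+b+1}$. For a sequence $h$, put $F(h)=f(h_{-a},\dots,h_b)$ if all these coordinates are finite, and $F(h)=0$ otherwise. Write
$$
W=(\hat S_a,\dots,\hat S_1,0,S_1,\dots,S_b),\qquad A=\hat\Lambda_a\cap\Lambda_b .
$$
We have $F(H^n)=0$ unless $a\le\ell_n\le n-b$. Split at $t=\ell_n$ as in Step 2, and apply the Markov property to $\hat S$ at time $a$ and to $S$ at time $b$:
$$
\mathbb EF(H^n)=\sum_{t=a}^{n-b}\mathbb E\big[f(W);\ \hat\Lambda_t\cap\Lambda_{n-t}\big]
=\sum_{t=a}^{n-b}\mathbb E\big[f(W)\,p_{n-t-b}(S_b)\,\hat p_{t-a}(\hat S_a);\ A\big].
$$
By the definition of $D_N$, this says
$$
\mathbb EF(H^n)=\mathbb E\big[f(W)\,D_{n-a-b}(S_b,\hat S_a);\ A\big]. \tag{6}
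$$
On the other hand, the ratios in (1) telescope along a path and $V(0)=\hat V(0)=1$, so
$$
\mathbb EF(H)=\mathbb E\big[f(W)\,V(S_b)\hat V(\hat S_a);\ A\big].
$$
By (4) and monotone convergence,
$$
\mathbb EF(H^n)\ \uparrow\ \mathbb EF(H)\qquad\text{as }n\to\infty. \tag{7}
$$

### Step 4. Convergence in $\ell^1$

Put $w^n_k=e^{-H_k^n}$ and $w_k=e^{-H_k}$. These variables lie in $[0,1]$.

*Finite-dimensional laws.* Take a monomial in finitely many coordinates. Let $[-a,b]$ be the smallest interval containing $0$ and the indices that occur in it. Each of $H^n$ and $H$ is finite exactly on an interval containing $0$. So the monomial, evaluated at $w^n$ or $w$, vanishes unless the corresponding path is finite on all of $[-a,b]$.

Thus (7) applies, and all mixed moments of $w^n$ converge to those of $w$. By the Weierstrass approximation theorem, the finite-dimensional laws converge.

*Tails.* For $k\ge1$ and every $n$, (7) and (2) give
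$$
\mathbb Ew_k^n\le\mathbb Ew_k=\mathbb E[e^{-S_k}V(S_k);\Lambda_k]\le\hat c\,\alpha_k .
$$
Likewise $\mathbb Ew^n_{-k}\le\mathbb Ew_{-k}\le c\,\hat\alpha_k$. By (2), $\mathbb E\|w\|_1<\infty$, and
$$
\sup_n\ \mathbb E\sum_{|k|>K}w_k^n\ \le\ \mathbb E\sum_{|k|>K}w_k\ \le\ \varepsilon_K:=\sum_{k>K}(\hat c\,\alpha_k+c\,\hat\alpha_k), \tag{8}
$$
where $\varepsilon_K\to0$ as $K\to\infty$.

*Conclusion.* Let $\varphi$ be a bounded 1-Lipschitz function on $\ell^1(\mathbb Z)$. Let $\pi_K$ set the coordinates outside $[-K,K]$ to zero. By (8),
$$
|\mathbb E\varphi(w^n)-\mathbb E\varphi(w)|\le|\mathbb E\varphi(\pi_Kw^n)-\mathbb E\varphi(\pi_Kw)|+2\varepsilon_K .
$$
Let $n\to\infty$ and then $K\to\infty$. The right side tends to $0$, so $w^n\to w$ in law in $\ell^1(\mathbb Z)$. This proves Theorem 2, and hence Theorem 1. ∎

## 4. Complements

In this section $X=\log(G/G')$.

### Agreement with the limit in [CN]

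**The case $\theta=\mu/2$.** Here $X$ is symmetric, so $\hat p=p$. Since $p_n$ is nonincreasing, (3) gives
$$
(n+1)\,p_n^2\le 1. \tag{9}
$$
Hence $p_\infty=\hat p_\infty=0$, and by (5) neither chain is ever sent to $+\infty$. So $S^\uparrow$ and $S^\downarrow$ are exactly the independent conditioned walks of [CN].

**The case $\theta\neq\mu/2$.** Here [CN] describe the limit through the walk seen from its global minimum. We have $\mathbb EX=\psi(\theta)-\psi(\mu-\theta)$, where $\psi=\Gamma'/\Gamma$ is strictly increasing.

If $\theta>\mu/2$, then $S_n\to+\infty$ almost surely, so $\ell_n$ is eventually equal to the time $\ell$ of the global minimum. Thus $H^n_k$ converges almost surely to $S_{\ell+k}-S_\ell$, read as $+\infty$ for $k<-\ell$. By Theorem 2, this sequence has the law of $H$.

If $\theta<\mu/2$, the reflection $k\mapsto n-k$ gives the mirror image of the same description for $\hat S$. Our labelling of these two cases agrees with [CN, Theorem 2(ii)]; the labels are interchanged in [CN, §4.2].

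### A uniform localization bound

The next statement makes the tightness result [CN, Corollary 2] quantitative.

**Corollary 4.** *If $\theta=\mu/2$, then for all $n\ge0$ and $K\ge1$,*
$$
\mathbb E\sum_{|k-l_n|>K}Q_n(k)\le \frac{4c^3}{\sqrt K}.
$$
*If $\theta\ne\mu/2$, the left side is at most $C\rho^K$, where $C<\infty$ and $\rho<1$ depend only on $\theta$ and $\mu$.*

*Proof.* Since $\|w^n\|_1\ge1$, the left side is at most $\varepsilon_K$ by (8).

Let $\theta=\mu/2$. Symmetry and Step 1 give $\varepsilon_K=2c\sum_{k>K}\alpha_k\le2c^2m_K$. Splitting the walk at its maximum gives $m=\alpha*\hat p$. Since $m_k$ is nonincreasing, (2) and (9) give
$$
K\,m_K\le\sum_{k<K}m_k\le c\sum_{k<K}(k+1)^{-1/2}\le2c\sqrt K .
$$
This proves the first bound.

Now let $\theta\ne\mu/2$. Since $\varepsilon_K$ is unchanged when hats are exchanged, we may assume $\mathbb EX>0$. The function $s\mapsto\mathbb Ee^{-sX}$ is finite near $0$ and has negative derivative at $0$. So $\rho=\mathbb Ee^{-sX}<1$ for some $s\in(0,1/2]$. Then
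$$
\alpha_k\le\mathbb Ee^{-sS_k}=\rho^k,\qquad \hat\alpha_k\le\mathbb P(S_k\le0)\le\rho^k .
$$
Summing over $k>K$ gives $\varepsilon_K\le C\rho^K$. ∎
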